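\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathscr{G}}
\DeclareMathOperator{\tr}{tr}

\title{Quasi Maximum Likelihood Estimation of the BEKK-ARCH Model with Infinite Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Conditional covariance matrices of returns are the basic input of portfolio choice and risk measurement. The BEKK model \cite{EK} is a standard description of their dynamics, and it is usually fitted by the Gaussian quasi maximum likelihood estimator (QMLE). This paper determines the limiting behavior of that estimator in the first-order BEKK-ARCH model when the returns have infinite variance.

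For univariate GARCH models, the QMLE is asymptotically normal throughout the strict stationarity region, whatever the tails of the returns \cite{BHK,FZ}. The multivariate theory asks for moments of the returns, of order eight in \cite{CL}, six in \cite{HP} and four in \cite{BW}. Recent work on BEKK models still relies on conditions of this kind \cite{CLZ,GJ}. Avarucci, Beutner and Zaffaroni \cite{ABZ} asked whether such conditions can be avoided in the simplest case,
\begin{equation}\label{model}
X_t=H_t^{1/2}\eta_t,\qquad H_t=C+AX_{t-1}X_{t-1}^\T A^\T,\qquad X_t\in\R^d,\quad d\ge2,
\end{equation}
and found a real obstruction. The QMLE remains consistent, but the score has finite variance only if $X_t$ does. Matsui and Pedersen \cite{MP} pointed out that infinite variance is empirically relevant and that the limit law of the QMLE is then unknown. As a step toward it, they studied the tails of \eqref{model} with Gaussian innovations; see also \cite{PW}. To our knowledge, no limit law has been obtained in this regime.

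The source of the difficulty is that $H_t$ is a constant plus a matrix of rank one, so it is nearly degenerate after a large shock. Fukasawa and Tomita \cite{FT} met an exactly rank-one covariance $\sigma\sigma^\T$ in forward variance models. They replaced the degenerate likelihood of an observation $x$ by an isotropic proxy with a ridge,
\[
F_\epsilon(\sigma,x)\coloneqq\log\left(\frac{|\sigma|^2}{d}+\epsilon\right)+\frac{|x|^2+\epsilon d}{|\sigma|^2+\epsilon d},
\]
which depends on norms only. Our starting point is that this proxy is an exact summand of the Gaussian contrast. With $|\sigma\wedge x|^2=|\sigma|^2|x|^2-(\sigma\cdot x)^2$, the Sherman--Morrison formula gives
\begin{equation}\label{key}
\log\det(I+\sigma\sigma^\T)+x^\T(I+\sigma\sigma^\T)^{-1}x=\log d+F_{1/d}(\sigma,x)+\frac{|\sigma\wedge x|^2-1}{1+|\sigma|^2}.
\end{equation}
In \eqref{model}, the parameter derivatives of the proxy are bounded in terms of the innovation alone, however large the past return is. The last term is essentially a least squares criterion, because $\sigma\wedge x$ is linear in $A$. Thus \eqref{key} confines the heavy tails to a linear regression.

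This regression is nonstandard. Its design is random in the limit, may grow at several rates, and depends on the earlier regression errors. The general bound of Lai and Wei \cite{LW} for such designs loses a factor $\log n$, which cannot be afforded at tail index two. We remove this loss by separating the few errors that the dynamics later amplify from all the others. The former carry negligible information, and the design is insensitive to the latter by Gaussian concentration.

We obtain three results for every invertible $A$ in the strict stationarity region. First, the QMLE is asymptotically normal at rate $\sqrt n$ with no moment condition on $X_t$. The limiting covariance is singular exactly when $X_t$ has infinite variance. Second, for Gaussian innovations, the likelihood ratio and Wald statistics of every linear hypothesis keep their usual $\chi^2$ limits. Third, in the Gaussian case with a single unstable eigenvalue, the corresponding eigenvector is estimated at rate $n^{1/\alpha}$, where $\alpha<2$ is the tail index, and the limit is mixed normal. Rates of this form are familiar from autoregressions with infinite variance \cite{HK}. Our innovations are normal variance mixtures, which include the Gaussian law of \cite{MP,PW} and the Student laws. We do not treat other innovations, singular $A$, or models of higher order.

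The results are stated in Section~\ref{s2}. Section~\ref{s3} derives the basic estimates from \eqref{key}, and Section~\ref{s4} approximates the contrast by a quadratic form. Section~\ref{s5} proves the two general limit theorems, and Section~\ref{s6} treats the case of one unstable eigenvalue.

\section{Statement of Results}\label{s2}
\subsection{Notation and Assumptions.}
A parameter is a pair $\xi=(C_\xi,A_\xi)$ of $d\times d$ matrices with $C_\xi$ symmetric. We regard it as a point of $\R^q$ with the Frobenius norm. The true value is $\theta=(C,A)$, and directions are written $\delta=(\delta_C,\delta_A)$. The spectral radius of $A$ is $r(A)$. For a symmetric matrix $Q$ we put $Q[\delta,\delta']\coloneqq\delta^\T Q\delta'$ and $Q[\delta]\coloneqq Q[\delta,\delta]$.

\begin{hyp}\label{a1}
The $\eta_t$ are i.i.d.\ with the law of $\sqrt\tau\,N$, where $N\sim\mathcal N(0,I_d)$ and $\tau>0$ is independent of $N$, with $E\tau=1$ and $E\tau^2<\infty$.
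\end{hyp}
The \emph{Gaussian case} is $\tau=1$. Standardized Student laws with more than four degrees of freedom also satisfy this assumption.

\begin{hyp}\label{a2}
$A$ is invertible and $\log r(A)+E\log|\sqrt\tau N_1|<0$.
\end{hyp}

\begin{hyp}\label{a3}
The parameter space $\Theta$ is compact, $C_\xi$ is positive definite for all $\xi\in\Theta$, $\theta$ is an interior point of $\Theta$, and $(C,-A)\notin\Theta$.
\end{hyp}

Let $\omega_t=(\tau_t,m_t,e_t)$, $t\in\mathbb Z$, be i.i.d.\ with independent components $\tau_t\sim\tau$, $m_t\sim\mathcal N(0,1)$ and $e_t\sim\mathcal N(0,I_d)$. Put $\mu_t\coloneqq\sqrt{\tau_t}\,m_t$ and $z_t\coloneqq\sqrt{\tau_t}\,e_t$. As in \cite{PW}, the Markov chain \eqref{model} has the same transition kernel as
\begin{equation}\label{sre}
X_t=\mu_tAX_{t-1}+C^{1/2}z_t .
\end{equation}
Under Assumption~\ref{a2}, its unique stationary law is that of
\begin{equation}\label{series}
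X_t=\sum_{u\le t}\mu_{u+1}\cdots\mu_t\,A^{t-u}C^{1/2}z_u ,
\end{equation}
which converges by Lemma~\ref{l-mom} below. We work with this ergodic version and observe $X_0,\dots,X_n$.

\begin{rem}\label{r-var}
By \eqref{series}, $E|X_t|^2=\sum_{j\ge0}\tr(A^jC(A^j)^\T)$, which is finite if and only if $r(A)<1$. In the Gaussian case, Assumption~\ref{a2} allows $r(A)<1.887\ldots$.
\end{rem}

With $H_t(\xi)\coloneqq C_\xi+A_\xi X_{t-1}X_{t-1}^\T A_\xi^\T$, the contrast is
\[
U_n(\xi)\coloneqq\sum_{t=1}^n\ell_t(\xi),\qquad \ell_t(\xi)\coloneqq\frac12\left(\log\det H_t(\xi)+X_t^\T H_t(\xi)^{-1}X_t\right),
\]
and $\hat\theta_n$ is a measurable minimizer of $U_n$ on $\Theta$.

\subsection{Asymptotic Normality.}
Let $\Delta_t(\delta)\coloneqq H_t^{-1/2}\,\partial_\delta H_t(\theta)\,H_t^{-1/2}$. The directions of finite information form the set
\[
\cE_0\coloneqq\{\delta\in\R^q: E\tr\Delta_t(\delta)^2<\infty\},
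\]
on which we define
\[
B[\delta]\coloneqq\tfrac12E\tr\Delta_t(\delta)^2,\qquad D[\delta]\coloneqq E\tau^2\,B[\delta]+\tfrac14(E\tau^2-1)\,E(\tr\Delta_t(\delta))^2 .
\]

\begin{pro}\label{p-E0}
Under Assumptions~\ref{a1} and~\ref{a2}, $\cE_0$ is a linear subspace that contains $(\delta_C,aA)$ for all $\delta_C$ and $a\in\R$. The forms $B$ and $D$ are positive definite on $\cE_0$. Moreover, $\cE_0=\R^q$ if and only if $r(A)<1$.
\end{pro}
\noindent This is proved in Section~\ref{s3}. The last assertion is the dichotomy found in \cite{ABZ}.

\begin{thm}\label{t1}
Under Assumptions~\ref{a1}--\ref{a3}, $\sqrt n(\hat\theta_n-\theta)$ converges in law to the centered Gaussian vector with values in $\cE_0$ and covariance
\[
\Gamma\coloneqq B^{-1}DB^{-1},
\]
where $B$ and $D$ are regarded as operators on $\cE_0$.
\end{thm}
\noindent We prove this in Section~\ref{s5}. In particular, a linear functional of $\theta$ that vanishes on $\cE_0$ is estimated with error $o_p(n^{-1/2})$.

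\subsection{Asymptotic Mixed Normality.}
Since $\Gamma$ may be singular and $\cE_0$ is unknown, Theorem~\ref{t1} does not by itself provide tests. The observed information $\hat B_n\coloneqq\nabla^2U_n(\hat\theta_n)$ adapts to all rates automatically.

\begin{thm}\label{t2}
Suppose that Assumptions~\ref{a1}--\ref{a3} hold with $\tau=1$, and let $R$ be a $p\times q$ matrix of rank $p$. Then $\hat B_n$ is positive definite with probability tending to one, and both
\[
\big(R\hat B_n^{-1}R^\T\big)^{-1}\big[R(\hat\theta_n-\theta)\big]
\quad\text{and}\quad
2\Big(\min_{\xi\in\Theta,\ R\xi=R\theta}U_n(\xi)-U_n(\hat\theta_n)\Big)
\]
converge in law to $\chi^2_p$.
\end{thm}
\noindent This is also proved in Section~\ref{s5}. Neither theorem uses tail asymptotics, and both include the boundary case $r(A)=1$.

With one unstable eigenvalue, the fast component can be described explicitly. Write $\hat\theta_n=(\hat C_n,\hat A_n)$.

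\begin{thm}\label{t3}
Suppose that Assumptions~\ref{a1}--\ref{a3} hold with $\tau=1$. Suppose that $A$ has a simple eigenvalue $\lambda$ with $|\lambda|>1$ and that its other eigenvalues have modulus less than one. Let $Af=\lambda f$, $A^\T g=\lambda g$ and $g\cdot f=1$, and define $\alpha\in(0,2)$ by $E|\lambda m_1|^\alpha=1$. Then $\cE_0=\{\delta:\delta_Af\in\R f\}$. For every $(d-1)\times d$ matrix $R$ with kernel $\R f$,
\[
n^{1/\alpha}R\hat A_nf\xrightarrow{\mathcal L}|\lambda|\,S^{-1/2}Y,\qquad Y\sim\mathcal N(0,RCR^\T),
\]
where $S$ is the positive $\alpha/2$-stable limit in law of $n^{-2/\alpha}\sum_{t=1}^n(g\cdot X_t)^2$, and $Y$ is independent of $S$.
\end{thm}
\noindent Section~\ref{s6} contains the proof. For example, $|\lambda|=\sqrt{\pi/2}$ gives the rate $n$.

\section{Some Estimates}\label{s3}
Replacing $X_t$ by $C^{-1/2}X_t$ transforms the parameter by an invertible linear map and changes $U_n$ by a constant. All the statements above are invariant under this change, so from now on $C=I$. Assumptions~\ref{a1}--\ref{a3} are in force, and $c$ denotes a deterministic constant that may vary from line to line.

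For $t\le u$, put
\[
\Pi_{t,u}\coloneqq|\mu_{t+1}\cdots\mu_u|\,\|A^{u-t}\|,\qquad G_t\coloneqq\sum_{u>t}\Pi_{t,u},\qquad \nu_t\coloneqq1+|\mu_t|+|z_t| .
\]
The variable $G_t$ measures how much a shock at time $t$ is amplified later, and it depends only on $(\mu_u)_{u>t}$. We have $E\nu_t^4<\infty$. Since $A$ is invertible,
\begin{equation}\label{shift}
|\mu_u|\,\Pi_{t,u-1}\le c\,\Pi_{t,u},\qquad t<u .
\end{equation}

\begin{lem}\label{l-mom}
There are $s\in(0,1]$ and $\vartheta<1$ such that $E\Pi_{t,u}^s\le c\vartheta^{u-t}$. In particular, $EG_t^s<\infty$ and $E|X_t|^s<\infty$. There are also $k>0$ and integers $1\le l_n=O(\log n)$ such that the events
\begin{align*}
\Omega_n&\coloneqq\Big\{\max_{1\le t\le n}\tau_t\le\sqrt n,\ \ \Pi_{t,u}\le n^{-k-1}\text{ for all }1\le t<u\le n\text{ with }u-t\ge l_n\Big\},\\
\Omega_n'&\coloneqq\Big\{\max_{0\le t\le n}|X_t|\le n^k\Big\}
\end{align*}
have probability tending to one.
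\end{lem}
\begin{proof}
Choose $r>r(A)$ with $E\log(r|\mu_1|)<0$. Then $\vartheta\coloneqq E(r|\mu_1|)^s<1$ for small $s$, and $\|A^j\|\le cr^j$. This gives the first bound, and the moments of $G_t$ and $X_t$ follow from the subadditivity of $x\mapsto x^s$. Take $k=2/s$. Then
\[
P(\Omega_n'^c)\le c/n,\qquad P(\Omega_n^c)\le nP(\tau^2>n)+c\,n^{2+s(k+1)}\vartheta^{l_n}.
\]
The last expression tends to zero if $l_n$ is the integer part of a large multiple of $\log n$.
\end{proof}

We use the inner product $\langle a\wedge b,a'\wedge b'\rangle=(a\cdot a')(b\cdot b')-(a\cdot b')(b\cdot a')$, and $M^{\wedge2}$ denotes the map $a\wedge b\mapsto Ma\wedge Mb$. For $x\in\R^d$ and $v=Ax$, define a linear map $\kappa(x):\R^q\to\R^d$ by
\begin{equation}\label{kappa}
\kappa(x)\delta\coloneqq\frac{(v\cdot\delta_Ax)\,v-|v|^2\,\delta_Ax}{1+|v|^2}=-\frac{|v|^2}{1+|v|^2}\,P_v^\perp\delta_Ax ,
\end{equation}
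where $P_v^\perp$ is the orthogonal projection onto $v^\perp$. The numerator is a cubic form in $x$, and $|x|\le c|v|$. Hence
\begin{equation}\label{kprop}
\|\kappa(x)-\kappa(x')\|\le c|x-x'|,\qquad |\kappa(x/\beta)\delta|\le|\kappa(x)\delta|\quad(\beta\ge1).
\end{equation}
The design of our regression is $K_t\coloneqq\mu_t\kappa(X_{t-1})$.

\begin{lem}\label{l-dec}
There is a closed ball $\mathcal B\subset\Theta$ centered at $\theta$ such that, for $\xi=\theta+\delta\in\mathcal B$,
\begin{equation}\label{dec}
\ell_t(\xi)=\rho_t(\xi)+\langle\Phi_t\delta,g_t(\xi)\rangle+\tfrac12\langle\Phi_t\delta,W_t(\xi)\Phi_t\delta\rangle ,
\end{equation}
where $\Phi_t$ is linear, $W_t(\xi)$ is symmetric, and the following hold.
\begin{enumerate}
\item On $\mathcal B$, we have $|\nabla^jW_t|\le c$ and $|\nabla^jg_t|\le c\nu_t$ for $0\le j\le3$, and $|\nabla^j\rho_t|\le c\nu_t^2$ for $1\le j\le3$.
\item $W_t(\theta)$ is the identity, $\langle\Phi_t\delta,g_t(\theta)\rangle=K_t\delta\cdot z_t$, and $0\le|\Phi_t\delta|^2-|K_t\delta|^2\le c\nu_t^2|\delta|^2$.
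\end{enumerate}
\end{lem}
\begin{proof}
Choose $\mathcal B$ so that $A_\xi$ is invertible on it. Write $x=X_{t-1}$, $v=Ax$, $w=(1+|v|^2)^{1/2}$ and $\sigma=C_\xi^{-1/2}A_\xi x$. By \eqref{sre},
\[
A_\xi x\wedge X_t=\mu_t\,\delta_Ax\wedge v+A_\xi x\wedge z_t=w\,(\Phi_t\delta+b_t(\xi)),
\]
where $\Phi_t\delta\coloneqq\mu_t\,\delta_Ax\wedge v/w$ and $b_t(\xi)\coloneqq A_\xi x\wedge z_t/w$. Put
\[
\phi_t(\xi)\coloneqq\frac{1+|\sigma|^2}{w^2},\qquad W_t(\xi)\coloneqq\frac{(C_\xi^{-1})^{\wedge2}}{\phi_t(\xi)},\qquad g_t\coloneqq W_tb_t .
\]
Applying \eqref{key} to $\sigma$ and $C_\xi^{-1/2}X_t$ gives \eqref{dec}, with
\[
2\rho_t(\xi)\coloneqq\log\det C_\xi+\log d+F_{1/d}(\sigma,C_\xi^{-1/2}X_t)-\frac1{1+|\sigma|^2}+\langle b_t,W_tb_t\rangle .
\]
Since $A_\xi$ is uniformly invertible on $\mathcal B$, the function $\phi_t$ lies between two positive constants and has bounded derivatives. Moreover, $|x|\le cw$, $|X_t|\le\nu_tw$, and
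\[
\log d+F_{1/d}(\sigma,C_\xi^{-1/2}X_t)=\log w^2+\log\phi_t(\xi)+\frac{X_t^\T C_\xi^{-1}X_t+1}{w^2\phi_t(\xi)} .
\]
This proves (i). For (ii), note that $g_t(\theta)=v\wedge z_t/w$, so the second identity is the definition of $\kappa$. Finally, $|K_t\delta|^2=(1-w^{-2})|\Phi_t\delta|^2$ and $|\Phi_t\delta|\le c|\mu_t||\delta|w$.
\end{proof}

Differentiating \eqref{dec} at $\theta$, we obtain
\begin{gather}
\nabla\ell_t(\theta)=\nabla\rho_t(\theta)+K_t^\T z_t,\label{score}\\
\big|\nabla^2\ell_t(\theta)[\delta,\delta']-K_t\delta\cdot K_t\delta'\big|\le c\nu_t\big(\nu_t|\delta||\delta'|+|\delta||K_t\delta'|+|\delta'||K_t\delta|\big).\label{hess}
\end{gather}

\begin{proof}[Proof of Proposition~\textnormal{\ref{p-E0}}]
Condition on $(\omega_u)_{u<t}$, and let $\eta_t=H_t^{-1/2}X_t$ and $\Delta=\Delta_t(\delta)$. The score $\nabla\ell_t(\theta)\cdot\delta=\frac12(\tr\Delta-\eta_t^\T\Delta\eta_t)$ has conditional mean zero and conditional variance
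\[
\tfrac12E\tau^2\tr\Delta^2+\tfrac14(E\tau^2-1)(\tr\Delta)^2 .
\]
The conditional mean of $\nabla^2\ell_t(\theta)[\delta]$ is $\frac12\tr\Delta^2$. Since $E\mu_t^2=1$, the bound \eqref{hess} gives
\[
\Big|\tfrac12\tr\Delta^2-|\kappa(X_{t-1})\delta|^2\Big|\le c|\delta|^2+c|\delta||\kappa(X_{t-1})\delta| .
\]
Therefore
\begin{equation}\label{E0}
\cE_0=\{\delta:E|\kappa(X_t)\delta|^2<\infty\}=\{\delta:E|K_t\delta|^2<\infty\}.
\end{equation}
This is a subspace, and it contains $(\delta_C,aA)$ because $\kappa(x)$ annihilates these directions. By \eqref{kappa}, the sum of $|\kappa(x)\delta|^2$ over an orthonormal basis of $\R^q$ is $(d-1)|x|^2|v|^4/(1+|v|^2)^2$. Hence $\cE_0=\R^q$ if and only if $E|X_t|^2<\infty$, and Remark~\ref{r-var} applies.

Suppose that $B[\delta]=0$. Since $X_t$ has a positive density, $\delta_C+\delta_Ax(Ax)^\T+Ax(\delta_Ax)^\T=0$ for all $x$. Taking $x=0$ gives $\delta_C=0$. For $x\ne0$ we have $Ax\ne0$, which forces $\delta_Ax=0$. Thus $B$ is positive definite, and so is $D\ge B$.
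\end{proof}

The computation also shows that the scores are martingale differences whose covariance on $\cE_0$ is $D$. Let $\cE_1$ be the orthogonal complement of $\cE_0$. On $\cE_1$, define
\[
V_{n,t}\coloneqq nI+\sum_{u=1}^tK_u^\T K_u,\qquad V_n\coloneqq V_{n,n}.
\]
In formulas involving these operators, $K_t$ stands for its restriction to $\cE_1$. If $\cE_1=\{0\}$, all statements about them are void. We need the leverages
\[
\lambda_t\coloneqq\tr(K_tV_{n,t}^{-1}K_t^\T),\qquad\lambda_t^*\coloneqq\tr(K_tV_n^{-1}K_t^\T).
\]
They satisfy $\lambda_t^*\le\lambda_t$ and $\sum_{t\le n}\lambda_t^*\le q$, and $\lambda_t$ is independent of $(\omega_u)_{u>t}$.

\begin{lem}\label{l-lev}
\begin{enumerate}
\item For $n\ge2$, $E\sum_{t=1}^n(1+\tau_t)\lambda_t\le c\log n$.
\item $\sum_{t=1}^n\tau_t\lambda_t^*=O_p(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $b_i$ be the eigenvalues of $m_t^2\kappa(X_{t-1})V_{n,t-1}^{-1}\kappa(X_{t-1})^\T$. They are independent of $\tau_t$, and
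\[
\lambda_t=\sum_i\frac{\tau_tb_i}{1+\tau_tb_i}\le\sum_i\log(1+\tau_tb_i)=\log\det V_{n,t}-\log\det V_{n,t-1}.
\]
Since $E\|K_t\|^s<\infty$, Jensen's inequality yields
\[
E\sum_t\lambda_t\le qE\log\Big(1+\sum_t\|K_t\|^2\Big)\le\frac{2q}{s}\log\big(1+nE\|K_1\|^s\big)\le c\log n .
\]
Moreover, $\lambda_t$ lies between $\min(1,\tau_t)$ and $\max(1,\tau_t)$ times $\sum_ib_i/(1+b_i)$. As $E\tau^2<\infty$, it follows that $E\tau_t\lambda_t\le cE\lambda_t$.

(ii) Fix $0<a_1<a_2$ with $P(\tau\in[a_1,a_2])>0$. The terms with $\tau_t\le a_2$ sum to at most $qa_2$.

Fix $t$. A prime marks quantities computed after $\tau_t$ is replaced by an independent variable $\tau'$, whose law is that of $\tau$ conditioned on $[a_1,a_2]$. On $\{\tau_t>a_2\}$, put $\beta=(\tau_t/\tau')^{1/2}\ge1$, so that $K_t=\beta K_t'$ and $X_t=\beta X_t'$. For $u\ge t$, write $X_u=X_u^-+X_u^+$, where $X_u^-\coloneqq\mu_{t+1}\cdots\mu_uA^{u-t}X_t$. Then $X_u^+$ depends only on $\omega_{t+1},\dots,\omega_u$, and
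\[
X_u'=X_u-(1-\beta^{-1})X_u^-=\beta^{-1}X_u+(1-\beta^{-1})X_u^+ .
\]
By \eqref{kprop}, $|\kappa(X_u')\delta|\le|\kappa(X_u)\delta|+c|\delta|\min(|X_u^-|,|X_u^+|)$. Hence
\[
V_n'[\delta]\le2V_n[\delta]+c|\delta|^2\sum_{u=t}^{n-1}\mu_{u+1}^2\min(|X_u^-|,|X_u^+|)^2 .
\]
On $\Omega_n\cap\Omega_n'$, the bound \eqref{shift} gives $|\mu_{u+1}||X_u^-|\le c/n$ for $t+l_n\le u<n$. Put $\Psi_t\coloneqq\sum_{u=t}^{t+l_n}\mu_{u+1}^2|X_u^+|^2$. On the event $\Omega_n\cap\Omega_n'\cap\{\Psi_t\le n,\ \tau_t>a_2\}$, we get $V_n'\le cV_n$, and therefore $\lambda_t^*\le c\tau_t\lambda_t^{*\prime}$.

The variable $\lambda_t^{*\prime}$ is independent of $\tau_t$, and $E\lambda_t^{*\prime}=E[\lambda_t^*\mid\tau_t\in[a_1,a_2]]\le cE\lambda_t^*$. Thus the sum of the $\tau_t\lambda_t^*$, each restricted to this event, has expectation at most $cqE\tau^2$.

Finally, $\Psi_t$ is independent of $\tau_t\lambda_t$, and $E\Psi_t^{s/2}\le cl_n$ by Lemma~\ref{l-mom}. By (i), the terms with $\Psi_t>n$ have total expectation at most $cl_nn^{-s/2}\log n$, which tends to zero. Since $P(\Omega_n\cap\Omega_n')\to1$, the assertion follows.
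\end{proof}

\section{Convergence of Contrast Functions}\label{s4}
We begin with consistency. It was established in \cite{ABZ}, and we include the short Wald-type argument in the form that we need.

\begin{lem}\label{l-cons}
Almost surely, every sequence $\theta_n\in\Theta$ with $U_n(\theta_n)\le U_n(\theta)$ converges to $\theta$.
\end{lem}
\begin{proof}
Uniformly on $\Theta$,
\[
\ell_t(\xi)-\ell_t(\theta)\ge-c\big(1+\log(1+|X_{t-1}|^2)+|\eta_t|^2\big),
\]
and the right-hand side is integrable. The conditional mean of the left-hand side is $\frac12(\log\det M+\tr M^{-1}-d)$, where $M=H_t^{-1/2}H_t(\xi)H_t^{-1/2}$. It is positive unless $M=I$.

If $M=I$ almost surely, then $C_\xi=C$ and $A_\xi x=\pm Ax$ for every $x$. Since $\R^d$ is not the union of two proper subspaces, $A_\xi=\pm A$, and so $\xi=\theta$ by Assumption~\ref{a3}.

By monotone convergence, each $\xi\ne\theta$ therefore has a neighborhood on which the infimum of $\ell_t(\cdot)-\ell_t(\theta)$ has mean in $(0,\infty]$. Cover the complement in $\Theta$ of an open ball around $\theta$ by finitely many such neighborhoods, and apply the ergodic theorem.
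\end{proof}

Put $L_n\coloneqq\nabla U_n(\theta)$ and $B_n\coloneqq\nabla^2U_n(\theta)$. For $\delta=\delta_0+\delta_1\in\cE_0\oplus\cE_1$, set
\[
N_n[\delta]\coloneqq nB[\delta_0]+V_n[\delta_1].
\]
For quadratic forms, $P_n\approx Q_n$ means that $\sup_{\delta\ne0}|P_n[\delta]/Q_n[\delta]-1|\to0$.

\begin{lem}\label{l-inf}
The following hold almost surely.
\begin{enumerate}
\item $\inf\{V_n[\delta]/n:\delta\in\cE_1,\ |\delta|=1\}\to\infty$.
\item Let $a_t\ge0$ be a square integrable stationary function of $(\omega_u)_{u\le t}$. Then, uniformly in $\delta\in\cE_1$,
\[
\sum_{t=1}^na_t\big(\nu_t|\delta|+|K_t\delta|\big)=o\big((nV_n[\delta])^{1/2}\big).
\]
\item $B_n\approx N_n$. Moreover, $\sum_{t\le n}(\nu_t^2|\delta|^2+|\Phi_t\delta|^2)\le cN_n[\delta]$ for all $\delta\in\R^q$ when $n$ is large.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For fixed $M$, the forms $n^{-1}\sum_t|K_t\delta|^21_{\{|X_{t-1}|\le M\}}$ converge to their expectations. By \eqref{E0}, these expectations increase to $\infty$ as $M\to\infty$ at each point of the unit sphere of $\cE_1$. The convergence is uniform by Dini's theorem.

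(ii) If $|X_{t-1}|\le M$, then $|K_t\delta|\le cM\nu_t|\delta|$. Hence the sum is at most
\[
(1+cM)|\delta|\sum_ta_t\nu_t+\Big(\sum_ta_t^21_{\{|X_{t-1}|>M\}}\Big)^{1/2}V_n[\delta]^{1/2}.
\]
Divide by $(nV_n[\delta])^{1/2}$. The first term tends to zero by (i). The second tends to $(Ea_1^21_{\{|X_0|>M\}})^{1/2}$, which is small for large $M$.

(iii) On $\cE_0$, the Hessian $\nabla^2\ell_t(\theta)$ is integrable by \eqref{hess} and has mean $B$. Thus $B_n/n\to B$ there. On $\cE_1$, \eqref{hess}, (i) and (ii) with $a_t=\nu_t$ give $B_n\approx V_n$. For the mixed terms, let $a_t=\nu_t+\|K_t|_{\cE_0}\|$, which is square integrable. By \eqref{hess} and (ii),
\[
|B_n[\delta_0,\delta_1]|\le c|\delta_0|\sum_ta_t\big(\nu_t|\delta_1|+|K_t\delta_1|\big)=o(1)\,\big(n|\delta_0|^2V_n[\delta_1]\big)^{1/2}.
\]
This proves $B_n\approx N_n$. The last inequality follows from Lemma~\ref{l-dec}(ii), the bound $|K_t\delta|^2\le2|K_t\delta_0|^2+2|K_t\delta_1|^2$, and the ergodic theorem.
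\end{proof}

\begin{lem}\label{l-quad}
Suppose that $N_n^{-1}[L_n]=O_p(1)$. Let $\mathcal K$ be a subspace of $\R^q$, and let $\theta+\hat\delta_n$ minimize $U_n$ on $\Theta\cap(\theta+\mathcal K)$. Let $\delta_n^*$ minimize $Q_n(\delta)\coloneqq L_n\cdot\delta+\frac12N_n[\delta]$ on $\mathcal K$. Then, in probability,
\[
N_n[\hat\delta_n-\delta_n^*]\to0,\qquad U_n(\theta+\hat\delta_n)-U_n(\theta)-Q_n(\delta_n^*)\to0,\qquad\nabla^2U_n(\theta+\hat\delta_n)\approx N_n .
\]
\end{lem}
\begin{proof}
In \eqref{dec}, expand $\rho_t$ to second order, $g_t$ to first order and $W_t$ to order zero. By Lemma~\ref{l-dec}(i) and Lemma~\ref{l-inf}(iii), for large $n$ and $\theta+\delta\in\mathcal B$,
\[
\big|U_n(\theta+\delta)-U_n(\theta)-L_n\cdot\delta-\tfrac12B_n[\delta]\big|\le c|\delta|\sum_t(\nu_t|\delta|+|\Phi_t\delta|)^2\le c|\delta|N_n[\delta].
\]
We have $\hat\delta_n\to0$ by Lemma~\ref{l-cons}. Also, $\delta_n^*\to0$ in probability, because $N_n[\delta_n^*]\le N_n^{-1}[L_n]$. At both points, therefore,
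\[
U_n(\theta+\delta)-U_n(\theta)=Q_n(\delta)+o_p(1)N_n[\delta].
\]
The inequality $U_n(\theta+\hat\delta_n)\le U_n(\theta)$ and the Cauchy--Schwarz inequality give $N_n[\hat\delta_n]=O_p(1)$. Comparing $\hat\delta_n$ with $\delta_n^*$ then gives
\[
\tfrac12N_n[\hat\delta_n-\delta_n^*]=Q_n(\hat\delta_n)-Q_n(\delta_n^*)\le o_p(1),
\]
which proves the first two claims.

For the third, differentiate \eqref{dec} twice in a direction $\delta$ at the point $\theta+\hat\delta_n$. The difference between $\nabla^2U_n(\theta+\hat\delta_n)[\delta]$ and $B_n[\delta]$ is bounded by
\[
c\sum_t\Big(|\hat\delta_n|(\nu_t|\delta|+|\Phi_t\delta|)^2+|\delta|(\nu_t|\delta|+|\Phi_t\delta|)|\Phi_t\hat\delta_n|+|\delta|^2|\Phi_t\hat\delta_n|^2\Big).
\]
Since $|\delta|^2\le cN_n[\delta]/n$ and $N_n[\hat\delta_n]=O_p(1)$, Lemma~\ref{l-inf}(iii) shows that this is $O_p(n^{-1/2})N_n[\delta]$, uniformly in $\delta$.
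\end{proof}

\section{Asymptotic Mixed Normality}\label{s5}
It remains to study the score. Let $F_n$ be the component of $n^{-1/2}L_n$ in $\cE_0$. The central limit theorem for stationary ergodic square integrable martingale differences \cite{Bi} gives
\begin{equation}\label{slow}
F_n\xrightarrow{\mathcal L}\mathcal N(0,D).
\end{equation}
In \eqref{score}, both $\nabla\ell_t(\theta)$ and $K_t^\T z_t$ have conditional mean zero given the past. Hence $\nabla\rho_t(\theta)$ is a square integrable martingale difference, and the component of $L_n$ in $\cE_1$ equals
\begin{equation}\label{fast}
M_n+O_p(\sqrt n),\qquad M_n\coloneqq\sum_{t=1}^n\sqrt{\tau_t}\,K_t^\T e_t .
\end{equation}
The $O_p(\sqrt n)$ term is negligible in the norm of $V_n^{-1}$, by Lemma~\ref{l-inf}(i).

We single out the times whose errors are not strongly amplified, and condition on everything except the errors at those times:
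\[
\cT\coloneqq\{1\le t\le n:G_t\le n^{1/8}\},\qquad
\cG_n\coloneqq\sigma\big(X_0,\ (\tau_t,m_t)_{t\ge1},\ (e_t1_{\{t\notin\cT\}})_{1\le t\le n}\big).
\]
The set $\cT$ depends only on the variables $\mu_u$. Given $\cG_n$, the $e_t$ with $t\in\cT$ are therefore independent and standard normal. Sums over $t\notin\cT$ are restricted to $1\le t\le n$.

\begin{lem}\label{l-rare}
Let $M_n^c\coloneqq\sum_{t\notin\cT}\sqrt{\tau_t}K_t^\T e_t$. Then $V_n^{-1}[M_n^c]\to0$ in probability, and $\sum_{t\notin\cT}K_t^\T K_t\le o_p(1)V_n$.
\end{lem}
\begin{proof}
Since $G_t$ is independent of $(\tau_t,\lambda_t)$, Lemmas~\ref{l-mom} and~\ref{l-lev}(i) give
\begin{equation}\label{rare}
E\sum_{t\notin\cT}(1+\tau_t)\lambda_t\le c\,n^{-s/8}\log n\to0 .
\end{equation}
The second claim follows, because $K_t^\T K_t\le\lambda_t^*V_n\le\lambda_tV_n$.

For the first, we use the recursion of \cite{LW}. Let $S_t$ be the partial sums of $M_n^c$. As $V_{n,t}\ge V_{n,t-1}$,
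\[
V_{n,t}^{-1}[S_t]\le V_{n,t-1}^{-1}[S_{t-1}]+1_{\{t\notin\cT\}}\Big(2\sqrt{\tau_t}\,e_t^\T K_tV_{n,t}^{-1}S_{t-1}+\tau_te_t^\T K_tV_{n,t}^{-1}K_t^\T e_t\Big).
\]
All terms are integrable by induction, since $\|K_tV_{n,t}^{-1/2}\|\le1$. Condition on $X_0$, on all $(\tau_u,m_u)$ and on $e_1,\dots,e_{t-1}$. The expression in parentheses then has mean $\tau_t\lambda_t$. Hence $EV_n^{-1}[M_n^c]$ is bounded by the left-hand side of \eqref{rare}.
\end{proof}

Given $\cG_n$, the $K_t$ grow at most linearly in $(e_t)_{t\in\cT}$. Thus $\bar V_n\coloneqq E[V_n\mid\cG_n]$ is almost surely finite, and $\bar V_n\ge nI$.

\begin{lem}\label{l-conc}
$V_n\approx\bar V_n$ in probability.
\end{lem}
\begin{proof}
We work conditionally on $\cG_n$, on the event $\Omega_n\in\cG_n$. Suppose that $e_t$ is changed by $\dot e_t$ for $t\in\cT$. By \eqref{sre}, \eqref{kprop} and \eqref{shift}, $K_u$ changes in norm by at most
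\[
c\,n^{1/4}\sum_{t\in\cT,\ t<u}\Pi_{t,u}|\dot e_t| .
\]
For the array $(\Pi_{t,u})$ with $t\in\cT$ and $t<u\le n$, each sum over $u$ is at most $n^{1/8}$, and each sum over $t$ is at most $l_nn^{1/8}+1$. By Schur's test, its $\ell^2$ operator norm is at most $(2l_n)^{1/2}n^{1/8}$. Consequently, $V_n[\delta]^{1/2}$ is a Lipschitz function of $(e_t)_{t\in\cT}$ with constant $c\,l_n^{1/2}n^{3/8}|\delta|$.

Let $h\in\cE_1$ be a unit vector and $\delta=\bar V_n^{-1/2}h$. Then $\delta$ is $\cG_n$-measurable, $|\delta|^2\le1/n$, and $E[V_n[\delta]\mid\cG_n]=1$. The Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM} states that an $L$-Lipschitz function of a standard normal vector has variance at most $L^2$. It gives
\[
\operatorname{Var}\big(V_n[\delta]^{1/2}\mid\cG_n\big)\le c\,l_nn^{-1/4}\to0 .
\]
Hence $V_n[\bar V_n^{-1/2}h]\to1$ in probability. By polarization, $\bar V_n^{-1/2}V_n\bar V_n^{-1/2}\to I$ in probability.
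\end{proof}

Put $Y_n\coloneqq\bar V_n^{-1/2}M_n$. The second part of the next proof is a conditional version of the change of measure argument of Sweeting \cite{Sw}.

\begin{pro}\label{p-main}
\begin{enumerate}
\item $Y_n=O_p(1)$.
\item Let $\tau=1$, and let $\Xi_n$ be $\cG_n$-measurable random vectors of fixed dimension. If $(\Xi_n,F_n,Y_n)$ converges in law to $(\Xi,F,Y)$ along a subsequence, then $Y$ is standard normal on $\cE_1$ and independent of $(\Xi,F)$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $\mathscr H_t\coloneqq\cG_n\vee\sigma(e_1,\dots,e_t)$. Then $K_t$ is $\mathscr H_{t-1}$-measurable. On $\{t\in\cT\}$, the vector $e_t$ is standard normal given $\mathscr H_{t-1}$. By Lemmas~\ref{l-rare} and~\ref{l-conc},
\begin{equation}\label{Ymart}
Y_n=\sum_{t\in\cT}\sqrt{\tau_t}\,\bar V_n^{-1/2}K_t^\T e_t+o_p(1).
\end{equation}

(i) The sum in \eqref{Ymart} is the terminal value of a local $(\mathscr H_t)$-martingale. The trace of its predictable variation is at most $(1+o_p(1))\sum_t\tau_t\lambda_t^*$, which is $O_p(1)$ by Lemma~\ref{l-lev}(ii). Stop the martingale just before this trace exceeds a large constant. Chebyshev's inequality then gives (i).

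(ii) Fix $h\in\cE_1$, and put $u_t\coloneqq1_{\{t\in\cT\}}K_t\bar V_n^{-1/2}h$. By \eqref{Ymart} and Lemmas~\ref{l-inf}, \ref{l-rare} and~\ref{l-conc},
\begin{equation}\label{uprop}
\sum_tu_t\cdot e_t=h\cdot Y_n+o_p(1),\qquad\sum_t|u_t|^2=|h|^2+o_p(1),\qquad\sum_t|u_t|=o_p(\sqrt n).
\end{equation}
The last relation is Lemma~\ref{l-inf}(ii) with $a_t=1$.

Reset $u_t$ to zero from the first $t$ at which $\sum_{j\le t}|u_j|^2>|h|^2+1$. This preserves predictability and \eqref{uprop}. Define
\[
Z_n\coloneqq\exp\Big(\sum_tu_t\cdot e_t-\frac12\sum_t|u_t|^2\Big),\qquad\tilde e_t\coloneqq e_t-u_t .
\]
Then $EZ_n=1$ and $EZ_n^2\le e^{|h|^2+1}$. By successive conditioning, the law of $(X_0,m,\tilde e)$ under $Z_n\,dP$ equals the law of $(X_0,m,e)$ under $P$. The variable $\Xi_n$ is unchanged when $e$ is replaced by $\tilde e$, because $\tilde e_t=e_t$ for $t\notin\cT$.

We next show that this shift does not affect $F_n$ asymptotically. Fix $\epsilon>0$. There are an integer $j$ and a bounded Lipschitz function $\varphi$ such that $\varphi(\omega_{t-j},\dots,\omega_t)$ is within $\epsilon$ in $L^2$ of the $\cE_0$-component of $\nabla\ell_t(\theta)$. Subtracting its conditional mean given $\omega_{t-j},\dots,\omega_{t-1}$ preserves these properties, so we may assume that this mean is zero. Put
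\[
F_n^\epsilon\coloneqq n^{-1/2}\sum_{t=j+1}^n\varphi(\omega_{t-j},\dots,\omega_t),
\]
and let $\tilde F_n^\epsilon$ be the same expression with $\tilde e$ in place of $e$. The orthogonality of martingale differences and \eqref{uprop} give
\[
\limsup_nE|F_n-F_n^\epsilon|^2\le\epsilon^2,\qquad|\tilde F_n^\epsilon-F_n^\epsilon|\le\frac{(j+1)\operatorname{Lip}(\varphi)}{\sqrt n}\sum_t|u_t|=o_p(1).
\]

Let $\psi$ be bounded and Lipschitz. The change of measure gives $E[Z_n\psi(\Xi_n,\tilde F_n^\epsilon)]=E\psi(\Xi_n,F_n^\epsilon)$. Using the $L^2$ bound on $Z_n$, and letting first $n\to\infty$ and then $\epsilon\to0$, we obtain
\[
E[Z_n\psi(\Xi_n,F_n)]-E\psi(\Xi_n,F_n)\to0 .
\]
The $Z_n$ are uniformly integrable, and $\log Z_n=h\cdot Y_n-|h|^2/2+o_p(1)$. Along the subsequence, we conclude that
\[
E\big[e^{h\cdot Y}\psi(\Xi,F)\big]=e^{|h|^2/2}\,E\psi(\Xi,F)
\]
for all $h$ and $\psi$. Uniqueness of Laplace transforms proves (ii).
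\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{t1}}]
By \eqref{slow}, \eqref{fast}, Lemma~\ref{l-conc} and Proposition~\ref{p-main}(i), we have $N_n^{-1}[L_n]=O_p(1)$. Write $\hat\theta_n-\theta=\hat\delta_{n,0}+\hat\delta_{n,1}\in\cE_0\oplus\cE_1$. Lemma~\ref{l-quad} with $\mathcal K=\R^q$ gives
\begin{equation}\label{rep}
\sqrt n\,\hat\delta_{n,0}=-B^{-1}F_n+o_p(1),\qquad\bar V_n^{1/2}\hat\delta_{n,1}=-Y_n+o_p(1).
\end{equation}
By Lemmas~\ref{l-inf}(i) and~\ref{l-conc}, $n\bar V_n^{-1}\to0$ in probability. Hence $\sqrt n\,\hat\delta_{n,1}\to0$ in probability, and the theorem follows from \eqref{slow}.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{t2}}]
Put $\bar N_n\coloneqq nB\oplus\bar V_n$ and $\zeta_n\coloneqq(B^{-1/2}F_n,Y_n)$. Lemmas~\ref{l-quad} and~\ref{l-conc} give $\hat B_n\approx\bar N_n$ in probability, so $\hat B_n$ is positive definite with probability tending to one.

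Let $\mathcal R$ be the range of $R^\T$, and let $P_n$ be the orthogonal projection onto $\bar N_n^{-1/2}\mathcal R$. By \eqref{rep}, the Wald statistic equals $|P_n\zeta_n|^2+o_p(1)$. The orthogonal complement of $\bar N_n^{-1/2}\mathcal R$ is $\bar N_n^{1/2}\ker R$. Hence Lemma~\ref{l-quad}, applied to $\mathcal K=\R^q$ and to $\mathcal K=\ker R$, shows that the likelihood ratio statistic equals
\[
|\zeta_n|^2-|(I-P_n)\zeta_n|^2+o_p(1)=|P_n\zeta_n|^2+o_p(1).
\]

Let $\mathcal R_1\coloneqq\mathcal R\cap\cE_1$, and let $\mathcal R_0$ be the projection of $\mathcal R$ onto $\cE_0$. Their dimensions satisfy $p_0+p_1=p$. Choose $a^1,\dots,a^{p_0}\in\mathcal R$ whose projections $a_0^i$ form a basis of $\mathcal R_0$. The range of $P_n$ is spanned by $\bar V_n^{-1/2}\mathcal R_1\subset\cE_1$ together with the vectors $\sqrt n\,\bar N_n^{-1/2}a^i$. These vectors converge in probability to the linearly independent vectors $B^{-1/2}a_0^i\in\cE_0$. Therefore
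\[
|P_n\zeta_n|^2=|P^0B^{-1/2}F_n|^2+|P_n^1Y_n|^2+o_p(1),
\]
where $P^0$ is the projection onto $B^{-1/2}\mathcal R_0$ and $P_n^1$ is the projection onto $\bar V_n^{-1/2}\mathcal R_1$.

The matrix $P^0$ is deterministic, and $D=B$ when $\tau=1$. So the first term converges in law to $\chi^2_{p_0}$. The matrices $\Xi_n\coloneqq P_n^1$ are bounded, $\cG_n$-measurable and of rank $p_1$. Every subsequence has a further subsequence along which $(\Xi_n,F_n,Y_n)$ converges in law. By Proposition~\ref{p-main}(ii), the limit $|\Xi Y|^2$ has law $\chi^2_{p_1}$ conditionally on $(\Xi,F)$. Thus every subsequential limit of $|P_n\zeta_n|^2$ has law $\chi^2_p$.
\end{proof}

\section{A Single Unstable Eigenvalue}\label{s6}
We use one result from the theory of univariate ARCH processes. Let $y_t$ be the stationary solution of $y_t=(a+\lambda^2y_{t-1}^2)^{1/2}N_t$, with $a>0$ and $N_t$ i.i.d.\ standard normal. Suppose that $E|\lambda N_t|^\alpha=1$ for some $\alpha\in(0,2)$. Then $P(|y_t|>x)$ is asymptotic to a positive multiple of $x^{-\alpha}$, and $n^{-2/\alpha}\sum_{t\le n}y_t^2$ converges in law to a positive $\alpha/2$-stable variable; see \cite[Section 4]{DM}.

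\begin{proof}[Proof of Theorem~\textnormal{\ref{t3}}]
The statement is invariant under rescaling of $f$, so let $|f|=1$. The process $y_t\coloneqq g\cdot X_t$ satisfies $y_t=\lambda m_ty_{t-1}+g\cdot e_t$. It is thus a Gaussian ARCH(1) process of the kind just described, and $Ey_t^2=\infty$. The remainder $X_t^\circ\coloneqq X_t-y_tf$ satisfies a recursion of the form \eqref{sre} with the matrix $A(I-fg^\T)$. This matrix has spectral radius less than one, so $E|X_t^\circ|^2<\infty$.

By \eqref{kappa} and \eqref{kprop},
\begin{equation}\label{one}
\big|\kappa(X_t)\delta+y_tP_f^\perp\delta_Af\big|\le c|\delta|\,(1+|X_t^\circ|).
\end{equation}
Together with \eqref{E0}, this gives $\cE_0=\{\delta:P_f^\perp\delta_Af=0\}$. Hence $\cE_1=\{(0,hf^\T):h\perp f\}$, which we identify isometrically with $f^\perp$.

Since $\lambda m_ty_{t-1}=y_t-g\cdot e_t$, the bound \eqref{one} yields
\[
\big|K_th+\lambda^{-1}y_th\big|\le a_t|h|,\qquad h\perp f,
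\]
for a stationary square integrable sequence $a_t$. As $n^{-1}\sum_ty_t^2\to\infty$ almost surely, it follows that $V_n\approx\lambda^{-2}\big(\sum_ty_t^2\big)I$. By Lemma~\ref{l-conc}, the $\cG_n$-measurable matrices $\Xi_n\coloneqq n^{-2/\alpha}\bar V_n$ converge in law to $\lambda^{-2}SI$.

Proposition~\ref{p-main} and \eqref{rep} now give
\[
n^{1/\alpha}\hat\delta_{n,1}=-\Xi_n^{-1/2}(Y_n+o_p(1))\xrightarrow{\mathcal L}|\lambda|\,S^{-1/2}Y',
\]
where $Y'$ is standard normal on $f^\perp$ and independent of $S$. Finally, $R\hat A_nf=R(\hat A_n-A)f=R\hat\delta_{n,1}$, and $RY'$ has covariance $RR^\T$. Undoing the normalization $C=I$ turns this covariance into $RCR^\T$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABZ} M.~Avarucci, E.~Beutner and P.~Zaffaroni. On moment conditions for quasi-maximum likelihood estimation of multivariate ARCH models. \emph{Econometric Theory} 29 (2013), 545--566.
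\bibitem{BW} J.-M.~Bardet and O.~Wintenberger. Asymptotic normality of the quasi-maximum likelihood estimator for multidimensional causal processes. \emph{Ann. Statist.} 37 (2009), 2730--2759.
\bibitem{BHK} I.~Berkes, L.~Horv\'ath and P.~Kokoszka. GARCH processes: structure and estimation. \emph{Bernoulli} 9 (2003), 201--227.
\bibitem{Bi} P.~Billingsley. The Lindeberg--L\'evy theorem for martingales. \emph{Proc. Amer. Math. Soc.} 12 (1961), 788--792.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CLZ} K.~Chen, Y.~Lin and Q.~Zhu. A robust and scalable estimation for high-dimensional volatility models. arXiv:2510.17578, 2025.
\bibitem{CL} F.~Comte and O.~Lieberman. Asymptotic theory for multivariate GARCH processes. \emph{J. Multivariate Anal.} 84 (2003), 61--84.
\bibitem{DM} R.~A.~Davis and T.~Mikosch. The sample autocorrelations of heavy-tailed processes with applications to ARCH. \emph{Ann. Statist.} 26 (1998), 2049--2080.
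\bibitem{EK} R.~F.~Engle and K.~F.~Kroner. Multivariate simultaneous generalized ARCH. \emph{Econometric Theory} 11 (1995), 122--150.
\bibitem{FZ} C.~Francq and J.-M.~Zako\"{\i}an. Maximum likelihood estimation of pure GARCH and ARMA-GARCH processes. \emph{Bernoulli} 10 (2004), 605--637.
\bibitem{FT} M.~Fukasawa and H.~Tomita. A quasi maximum likelihood estimation method for Bergomi-type volatility models. arXiv:2605.25359, 2026.
\bibitem{GJ} H.~Gong and F.~Jiang. Tensor-BEKK: conditional covariance modeling and inference for tensor-valued time series. arXiv:2609.18157, 2026.
\bibitem{HP} C.~M.~Hafner and A.~Preminger. On asymptotic theory for multivariate GARCH models. \emph{J. Multivariate Anal.} 100 (2009), 2044--2054.
\bibitem{HK} E.~J.~Hannan and M.~Kanter. Autoregressive processes with infinite variance. \emph{J. Appl. Probab.} 14 (1977), 411--415.
\bibitem{LW} T.~L.~Lai and C.~Z.~Wei. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Ann. Statist.} 10 (1982), 154--166.
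\bibitem{MP} M.~Matsui and R.~S.~Pedersen. Characterization of the tail behavior of a class of BEKK processes: a stochastic recurrence equation approach. arXiv:1902.08364, 2019.
\bibitem{PW} R.~S.~Pedersen and O.~Wintenberger. On the tail behavior of a class of multivariate conditionally heteroskedastic processes. \emph{Extremes} 21 (2018), 261--284.
\bibitem{Sw} T.~J.~Sweeting. Uniform asymptotic normality of the maximum likelihood estimator. \emph{Ann. Statist.} 8 (1980), 1375--1381.
\end{thebibliography}

\end{document}
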